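# Lattice points in centered simplices: a proof by rounding and averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg and Henk proved a sharp upper bound for the number of lattice points in a simplex whose centroid is the origin, and they characterized equality. We give a short self-contained proof of a slightly stronger statement. Rounding down coordinates gives the bound. In the equality case, a comparison of two averages shows that nothing was rounded, and injectivity of the rounding map then gives unimodularity. No volume or determinant is computed. We also deduce their theorem on planar convex bodies without the theorems of Ehrhart, Grünbaum, Pick and Scott.

## 1. Introduction

A *convex body* is a compact convex set $K\subset\mathbb R^d$, $d\ge1$, with nonempty interior. It is *centered* if its centroid is the origin. For a centered body put

$$
G(K)=|K\cap\mathbb Z^d|,\qquad
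\lambda_1(K)=\min\{\lambda>0:\lambda K\cap\mathbb Z^d\neq\{0\}\}.
$$

By minimality, the origin is the only lattice point in the interior of $\lambda_1(K)K$. Two sets are *unimodularly equivalent* if one is the image of the other under an affine map that takes $\mathbb Z^d$ onto $\mathbb Z^d$. Write

$$
\Delta=\operatorname{conv}\{0,e_1,\dots,e_d\},\qquad
\mathbf 1=(1,\dots,1),\qquad
S_d=(d+1)\Delta-\mathbf 1 .
$$

### Known results

The main theorem of Berg and Henk [1, Theorem 1.1] states that every centered $d$-simplex $S$ satisfies

$$
G(S)\le\binom{d+\lceil (d+1)/\lambda_1(S)\rceil}{d},
\tag{1}
$$

and that, if $m=1/\lambda_1(S)$ is an integer, equality holds exactly when $S$ is unimodularly equivalent to $mS_d$.

Their proof is the only one I know of. It has three parts.

1. A separation lemma for barycentric coordinates and a covering lemma for half-open cylinders give (1) by the pigeonhole principle.
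2. In the equality case, the lattice points of $S$ are shown to form a regular grid. One chooses an extremal point off the grid, constructs a neighbouring cell, and reaches a contradiction through three sets of coordinate estimates.
3. Unimodularity follows from a determinant computation and the bound $\operatorname{vol}(\lambda_1(S)S)\le (d+1)^d/d!$. This bound is quoted from Pikhurko [7, Lemma 5], whose proof uses van der Corput's extension of Minkowski's convex body theorem.

Berg and Henk also prove that a centered planar body with one interior lattice point has at most ten lattice points, with equality only for unimodular copies of $S_2$ [1, Theorem 1.2]. That proof uses Ehrhart's planar area bound, Grünbaum's inequality, Pick's formula, and the equality case of Scott's inequality.

These results are discrete counterparts of Ehrhart's volume conjecture, which Ehrhart proved for simplices [2]. In 2026 the volume inequality was proved in general by OpenAI, and its equality case by Liu; see [5] for both statements. None of these volume results is used here.

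### Results

**Theorem 1.** *Let $S\subset\mathbb R^d$ be a centered $d$-simplex. Put $m=1/\lambda_1(S)$ and $t=(d+1)m$.*

**(a)** $\displaystyle G(S)\le\binom{d+\lfloor t\rfloor}{d}$.

**(b)** $\displaystyle G(S)=\binom{d+\lceil t\rceil}{d}$ *if and only if $m$ is an integer and $S$ is unimodularly equivalent to $mS_d$.*

This contains the main theorem of [1]. The ceiling in (1) is replaced by a floor, and the integrality of $m$ in the equality case is now a conclusion rather than a hypothesis.

**Theorem 2.** *Let $K\subset\mathbb R^2$ be a centered convex body whose only interior lattice point is the origin. Then $G(K)\le10$, with equality if and only if $K$ is unimodularly equivalent to $S_2$. If $K$ is not a triangle, then $G(K)\le 9$.*

### What is new

The main contribution is the proof. Step 1 below is the pigeonhole argument of [1], condensed into the injectivity of one map on the whole lattice. Its choice of sign goes back to Ehrhart [2]; see also [4, Lemma 2.5]. The new points are these:

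- A comparison of two averages replaces the extremal-point argument in part 2.
- A second use of the same injectivity replaces the volume bound and the determinant in part 3.
- The planar theorem follows from Theorem 1 by counting residue classes modulo 3, as in Minkowski's proof of his $3^d$ theorem [6].

The proof of Theorem 1 uses only barycentric coordinates, the fact that the centroid of a simplex is the mean of its vertices, and the stars-and-bars count. We do not address the non-sharp bound or the conjecture that [1] states for general convex bodies.

## 2. Proof of Theorem 1

Put $X=S\cap\mathbb Z^d$ and $D=t\Delta\cap\mathbb Z^d$. Then $0\in X$ and $|D|=\binom{d+\lfloor t\rfloor}{d}$.

Let $b_0,\dots,b_d$ be the barycentric coordinates with respect to the vertices of $S$, multiplied by $t$. These are affine functions on $\mathbb R^d$ with sum $t$, and the interior of $S$ is the set where all of them are positive. Since $S$ is centered,

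$$
b_i(0)=\frac{t}{d+1}=m\qquad(0\le i\le d).
$$

Number the vertices so that $b_0$ has the largest average over $X$ among the $b_i$. This average is then at least $m$.

The map $b=(b_1,\dots,b_d)$ is an affine bijection of $\mathbb R^d$ with $b(S)=t\Delta$. Round it down:

$$
F(x)=\bigl(\lfloor b_1(x)\rfloor,\dots,\lfloor b_d(x)\rfloor\bigr).
$$

Rounding down keeps nonnegative coordinates nonnegative and does not increase their sum, so $F(X)\subseteq D$.

**Step 1: $F$ is injective on $\mathbb Z^d$.** Let $x,y\in\mathbb Z^d$ satisfy $F(x)=F(y)$. Exchanging them if necessary, assume $b_0(x)\ge b_0(y)$. Then $b_i(x)-b_i(y)>-1$ for every $i=0,\dots,d$, and so

$$
b_i\bigl(m(x-y)\bigr)=m\bigl(1+b_i(x)-b_i(y)\bigr)>0 .
$$

Thus the lattice point $x-y$ lies in the interior of $m^{-1}S=\lambda_1(S)S$, which forces $x=y$. In particular $|X|\le|D|$, and (a) is proved.

Now suppose that $G(S)=\binom{d+\lceil t\rceil}{d}$. By (a), $t$ is an integer, and $F$ maps $X$ bijectively onto $D$.

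**Step 2: $b(X)=D$.** Adjoining the coordinate $a_0=t-a_1-\dots-a_d$ identifies $D$ with the set of nonnegative integer $(d+1)$-tuples with sum $t$. By symmetry, each coordinate has average $t/(d+1)=m$ over $D$. Since $F:X\to D$ is a bijection,

$$
dm=\frac1{|X|}\sum_{x\in X}\sum_{i=1}^d\lfloor b_i(x)\rfloor
\;\le\;\frac1{|X|}\sum_{x\in X}\sum_{i=1}^d b_i(x)
\;\le\; t-m=dm .
$$

The second inequality holds by the choice of $b_0$. Hence no coordinate was rounded, so $b=F$ on $X$ and $b(X)=D$. In particular, $m=b_1(0)$ is an integer.

**Step 3: $b(\mathbb Z^d)=\mathbb Z^d$.** The affine map $b^{-1}$ sends $0,e_1,\dots,e_d\in D$ to lattice points, so $b^{-1}(\mathbb Z^d)\subseteq\mathbb Z^d$. For any $x\in\mathbb Z^d$, the points $x$ and $b^{-1}(F(x))$ are therefore lattice points with the same image under $F$. By Step 1 they coincide, so $b(x)=F(x)\in\mathbb Z^d$.

Thus $S$ is unimodularly equivalent to $b(S)=t\Delta=mS_d+m\mathbf 1$, and hence to $mS_d$.

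Conversely, suppose that $m$ is an integer and $S$ is unimodularly equivalent to $mS_d=t\Delta-m\mathbf 1$. Then $t$ is an integer and $G(S)=|D|=\binom{d+t}{d}$. This proves (b). ∎

## 3. Proof of Theorem 2

We use a classical property of the centroid that goes back to Minkowski; see also Hammer [3]. We include a proof.

**Lemma.** *If a centered convex body $K\subset\mathbb R^2$ is not a triangle, then $-w/2\in\operatorname{int}K$ for every $w\in K$.*

*Proof.* Suppose that $w\in K$ and $-w/2\notin\operatorname{int}K$. By separation, there is a nonzero linear functional $f$ with $f\le h$ on $K$, where $h=f(-w/2)$.

For a unit vector $\theta$, let $\rho(\theta)$ be the largest $r\ge0$ with $w+r\theta\in K$, and put $p(\theta)=w+\rho(\theta)\theta$. Since $K$ is centered, polar coordinates about $w$ give

$$
0=\int_K f
=\int_{\mathbb S^1}\int_0^{\rho(\theta)}\bigl(f(w)+rf(\theta)\bigr)\,r\,dr\,d\theta
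=\frac13\int_{\mathbb S^1}\rho(\theta)^2\bigl(f(p(\theta))-h\bigr)\,d\theta .
$$

The last integrand is nonpositive. So for almost every $\theta$, either $\rho(\theta)=0$ or $p(\theta)$ lies in $E=K\cap\{f=h\}$.

It follows that the closed set $T=\operatorname{conv}(\{w\}\cup E)\subseteq K$ contains almost every point of $K$. As $K$ is the closure of its interior, $K=T$. Since $E$ is a compact convex subset of a line, $K$ is a triangle. ∎

*Proof of Theorem 2.* Suppose first that $K$ is not a triangle. If $u,w\in K\cap\mathbb Z^2$ are congruent modulo $3$, then

$$
\frac{u-w}{3}=\frac13\,u+\frac23\Bigl(-\frac w2\Bigr)
$$

is a lattice point, and by the lemma and convexity it lies in the interior of $K$. Hence $u=w$. Each of the nine residue classes thus contains at most one lattice point of $K$, and $G(K)\le9$.

Now let $K$ be a triangle. The hypothesis gives $\lambda_1(K)\ge1$, so $t=3/\lambda_1(K)\le3$. Theorem 1(a) yields $G(K)\le\binom52=10$, and equality forces $t=3$. In that case Theorem 1(b) shows that $K$ is unimodularly equivalent to $S_2$. Conversely, $G(S_2)=10$. ∎
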